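# Asymptotic stability on the center-stable manifolds of Zakharov–Kuznetsov line solitons, at every speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamazaki constructed $C^1$ center-stable manifolds for the unstable line solitons of the Zakharov–Kuznetsov equation on a cylinder and proved orbital stability on them. We prove asymptotic stability on these manifolds, in the energy space and for every speed, including all critical speeds. We also obtain convergence rates, the optimal modulus of orbital stability, criteria that identify the limiting wave, and $C^\ell$ regularity near the soliton for every $\ell$.

## 1. Introduction

Consider
$$u_t+\partial_x(\Delta u+u^2)=0,\qquad (x,y)\in\mathbb R\times\mathbb T_L,\quad \mathbb T_L=\mathbb R/2\pi L\mathbb Z.\tag{1}$$
The flow conserves $M(u)=\frac12\int u^2$ and $E(u)=\int(\frac12|\nabla u|^2-\frac13u^3)$, and hence $S_c=E+cM$. The line solitons are $Q_c(x-ct)$, where $Q_c=\frac{3c}2\operatorname{sech}^2(\sqrt c\,x/2)$.

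Fix $c_*>0$. Put $Q=Q_{c_*}$, $k_*=\frac12\sqrt{5c_*}$, and
$$\tau_qu=u(\cdot-q,\cdot),\qquad \operatorname{dist}(u)=\inf_q\|u-\tau_qQ\|_{H^1},\qquad \mathcal N_\delta=\{\operatorname{dist}<\delta\}.$$
The unstable transverse frequencies are the $k\in L^{-1}\mathbb Z$ with $0<|k|<k_*$. Let $d$ be their number and $\Pi$ the Fourier projection onto them.

The speed $c_*$ is *critical* if $k_*\in L^{-1}\mathbb Z$, that is, $c_*=4n^2/(5L^2)$. At a critical speed, $y$-dependent solitary waves bifurcate from $Q$. We call them *modulated waves*.

### Previous results

- Yamazaki [Y1] proved that $Q$ is unstable if $c_*>4/(5L^2)$, and orbitally and asymptotically stable otherwise. At the first critical speed the limit may be a modulated wave. Pelinovsky [P] derived a normal form at that speed for a class of exponentially weighted data.
- For unstable speeds, Yamazaki constructed a $C^1$ invariant manifold of codimension $d$, in [Y2] for noncritical speeds and in [Y3] for critical ones. The soliton is orbitally stable on this manifold, and nearby data off it leave a fixed neighborhood of the orbit.
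- To my knowledge, the asymptotic behavior on the manifold was known only for $c_*$ in a sufficiently small interval above $4/(5L^2)$. There it is deduced in [Y2] from [Y1].

### The result

**Theorem.** Let $L,c_*>0$ be arbitrary. There are $\varepsilon_0>\delta_0>0$ and $C>0$ such that
$$\mathcal M=\Big\{u_0\in\mathcal N_{\delta_0}:\ \sup_{t\ge0}\|\Pi u(t)\|_{L^2}\le\varepsilon_0\Big\}$$
has the following properties. In (a)–(d), $u_0\in\mathcal M$ and $\delta=\operatorname{dist}(u_0)$.

**(a) Asymptotic stability.** There are a solution $\phi$ of $-\Delta\phi+c_+\phi=\phi^2$ and $C^1$ functions $\rho,\eta$ such that, as $t\to\infty$,
$$\mathcal E(t):=\|u(t)-\phi(\cdot-\rho(t),\cdot-\eta(t))\|_{H^1(x>C\delta^{4/3}t)}\to0,\qquad\dot\rho\to c_+,\quad\dot\eta\to0.$$
Moreover $|c_+-c_*|\le C\delta$ and $0\le M(u_0)-M(\phi)\le C\delta^2$. Either $\phi=Q_{c_+}$ and $\eta=0$, or $c_*$ is critical and $\phi$ is a modulated wave.

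**(b) Rates.** Call the limit *degenerate* if $c_*$ is critical and $\phi=Q$. There is $\theta=\theta(u_0)>0$ such that, with $\omega(t)=e^{-\theta t}+\|u_0\|_{H^1(x>\theta t)}$,
$$\mathcal E(t)=\begin{cases}O(\omega(t))&\text{for a nondegenerate limit},\\ O(t^{-1/2}+\omega(t)^{1/2})&\text{for a degenerate limit}.\end{cases}$$
If the limit is nondegenerate and $\omega(t)=O(t^{-s})$ with $s>\frac12$, then $\rho(t)-c_+t$ and $\eta(t)$ converge.

**(c) Sharp orbital stability.** We have $\sup_{t\ge0}\operatorname{dist}(u(t))\le C\delta$ at noncritical speeds, and $\le C\delta^{1/2}$ at critical speeds. The exponent $\frac12$ is optimal at every critical speed.

**(d) Selection of the limit.** Let $c_*$ be critical, and define $c_0$ by $M(Q_{c_0})=M(u_0)$. If $c_0\le c_*$, then $\phi$ is a line soliton. If $E(u_0)<E(Q_{c_0})$, then $\phi$ is a modulated wave. Each outcome occurs on a relatively open subset of $\mathcal M$ that accumulates at $Q$.

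**(e) Regularity.** For each integer $\ell\ge1$ there is $\delta_\ell>0$, with $\delta_1=\delta_0$, such that $\mathcal M\cap\mathcal N_{\delta_\ell}$ is a $C^\ell$ submanifold of $H^1$ of codimension $d$. Its tangent space at $Q$ is the center-stable subspace $\mathcal H$ defined in §2.

Since $\|\Pi u\|_{L^2}\le\operatorname{dist}(u)$, data in $\mathcal N_{\delta_0}\setminus\mathcal M$ leave $\mathcal N_{\varepsilon_0}$. Together with (c), this shows that $\mathcal M$ coincides near the orbit with the manifold of [Y2, Y3]. The theorem therefore strengthens the main theorems of those papers, which our proof does not use.

The exponent $4/3$ in (a) cannot be increased. Indeed, KdV two-solitons near $Q$ lie in $\mathcal M$, and a soliton of small speed $\beta$ has norm comparable to $\beta^{3/4}$. We do not claim that the rates in (b) are optimal, or that $\delta_\ell$ is independent of $\ell$.

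### Method and credit

We use the weighted spaces of Pego–Weinstein [PW] and Mizumachi's device of subtracting a small free solution [Mi, MT]. The monotonicity estimates follow [MM1, CMPS]. Three further points drive the proof.

1. The dual virial identity of Martel and Merle [Ma, MM2] has a favorable sign at every transverse frequency, including the unstable ones.
2. At a critical speed, the extra kernel modes follow a perturbed gradient flow, whose leading part corresponds to the normal form of [P]. Its dissipation closes the estimates.
3. The unstable coordinates vanish on every translate of $Q$. This lets us compare solutions that drift apart without a mobile distance.

## 2. Quoted facts and notation

Constants depend only on $L,c_*$ unless stated otherwise, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. Put
$$\mathcal L=-\partial_x^2+c_*-2Q,\qquad\mathbb L=\mathcal L-\partial_y^2,\qquad A=\partial_x\mathbb L.$$

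**(F1)** [MP]. Equation (1) is globally well posed in $H^1$, and $M,E$ are conserved. The solution map $H^1\to C([-T,T];H^1)$ is smooth. It commutes with translations, so $H^\infty$ data give $H^\infty$ solutions. "Solution" always refers to this flow.

**(F2)** (Classical; see [P, §2].) The operator $\mathcal L$ has simple eigenvalues $-k_*^2$ and $0$, with eigenfunctions $Q^{3/2}$ and $Q'$. The rest of its spectrum is positive, and $\mathcal L\partial_cQ=-Q$. Thus $\ker\mathbb L$ is spanned by $Q'$ and, at a critical speed, by the $L^2$-normalized multiples $\psi_1,\psi_2$ of $Q^{3/2}\cos k_*y$ and $Q^{3/2}\sin k_*y$.

**(F3)** [Y1, Prop. 3.1], [Y2, §2], [Y3, Prop. 2.1]. The $L^2$ eigenfunctions of $A$ with eigenvalues of positive real part span a space with a real basis $e_1^+,\dots,e_d^+$. With $e_j^-(x,y)=-e_j^+(-x,y)$,
$$Ae_j^\pm=\pm\lambda_je_j^\pm,\quad\lambda_j>0,\quad\Pi e_j^\pm=e_j^\pm,\quad\langle e_i^+,\mathbb Le_j^-\rangle=\delta_{ij}.$$
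If $w$ is orthogonal to $Q$, to $\ker\mathbb L$ and to all $\mathbb Le_j^\pm$, then $\langle\mathbb Lw,w\rangle\gtrsim\|w\|_{H^1}^2$.

Set $\lambda_*=\min\lambda_j$ and
$$\Lambda w=(\langle w,\mathbb Le_j^-\rangle)_j\in\mathbb R^d,\quad P_+w=\Lambda w\cdot e^+,\quad P_0=1-P_+,\quad\mathcal H=H^1\cap\ker\Lambda.$$
Note that $\Lambda=\Lambda\Pi$.

The $e_j^\pm$ solve ODEs whose limiting equations have no imaginary characteristic root, so they decay exponentially. Fix $0<\mu\le\sqrt{c_*}/6$ such that they and their derivatives are $O(e^{-5\mu|x|})$. Call $f$ *localized* if $\cosh(4\mu x)f\in H^8$. Define
$$\|f\|_{X^s}=\|e^{\mu x}f\|_{H^s},\qquad X=X^0,\qquad\|f\|_{\rm loc}=\|\operatorname{sech}(\mu x)f\|_{H^1}.$$

We write the proofs for a critical speed. For a noncritical speed, delete $\psi$ and set the quantities $a,F,W$ below equal to zero.

## 3. The linear flow in the weighted space

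Let $\partial_x^{-1}=\int_{-\infty}^x$ and
$$\mathcal Z=\{Q,\ \partial_x^{-1}\partial_cQ,\ \partial_x^{-1}\psi_1,\ \partial_x^{-1}\psi_2\}.$$
These functions define continuous functionals on every $X^s$. Their span is invariant under $A^*=-\mathbb L\partial_x$. Also $A^*\mathbb Le_j^-=\lambda_j\mathbb Le_j^-$.

The pairing matrix between $(Q',\partial_cQ,\psi_1,\psi_2)$ and $\mathcal Z$ is invertible. Indeed, different transverse frequencies are orthogonal, and
$$\langle Q',Q\rangle=0,\qquad-\langle Q',\partial_x^{-1}\partial_cQ\rangle=\langle\partial_cQ,Q\rangle>0,\qquad\langle\psi_i,\partial_x^{-1}\psi_j\rangle=\kappa\delta_{ij},$$
where $\kappa=\frac12\int(\int\psi_1\,dx)^2dy>0$.

Let $Y=\{f\in X:f\perp\mathcal Z,\ \Lambda f=0\}$. After conjugation by $e^{\mu x}$, the operator $A_0=\partial_x(c_*-\Delta)$ is a Fourier multiplier with real part
$$-\mu(3\xi^2+k^2+c_*-\mu^2).\tag{2}$$

**Lemma 1.** If $f$ lies in the complexification of $Y$, $Af=\lambda f$ and $\operatorname{Re}\lambda\ge0$, then $f=0$.

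*Proof.* If $\lambda=0$, then $\mathbb Lf$ is independent of $x$ and belongs to $X^{-2}$, so it vanishes. Each transverse Fourier coefficient of $f$ then solves a second-order ODE with limiting exponents $\pm\sqrt{c_*+k^2}$, and so decays at both ends. Thus $f\in\ker\mathbb L$, and $f\perp\mathcal Z$ gives $f=0$.

Let $\lambda\ne0$. A Fourier coefficient $f_k$ solves $\partial_x(\mathcal L+k^2)f_k=\lambda f_k$. The coefficients of this ODE converge exponentially, and its limiting exponents solve $(c_*+k^2)\nu-\nu^3=\lambda$. Formula (2), with $\mu$ ranging over $(0,\sqrt{c_*})$, shows that no root has $-\sqrt{c_*}<\operatorname{Re}\nu<0$. Hence $f_k$ decays exponentially at $+\infty$, and at $-\infty$ it contains only modes with $\operatorname{Re}\nu\ge0$.

If $\operatorname{Re}\lambda>0$, no root is imaginary, so $f_k\in L^2$. By (F3), $f$ is a combination of the $e_j^+$. Then $\Lambda f=0$ gives $f=0$.

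Finally let $\lambda=is$ with real $s\ne0$. There is exactly one imaginary root $i\xi$, and $\xi$ has the sign of $s$. The function $w=(\mathcal L+k^2)f_k$ satisfies
$$w'=isf_k,\qquad(\mathcal L+k^2)w'=isw.$$
At $-\infty$ it equals $w_-e^{i\xi x}$ plus an exponentially decaying term.

Multiplying the second equation by $\overline{w'}$ and taking imaginary parts shows that $\operatorname{Im}(w''\overline{w'})+\frac s2|w|^2$ is constant. Its limits at $+\infty$ and $-\infty$ are $0$ and $(\xi^3+s/2)|w_-|^2$. So $w_-=0$, and $w$ decays at both ends.

Put $\varphi_0=-Q'/Q$. Using $\varphi_0'=Q/3$ and $\varphi_0^2=c_*-\frac23Q$, integration by parts gives
$$0=-\operatorname{Re}\int\big((\mathcal L+k^2)w'\big)\bar w\varphi_0=\frac12\int Q|w'+\varphi_0w|^2+\frac{k^2}6\int Q|w|^2.$$
If $k\ne0$, then $w=0$. If $k=0$, then $w$ is a multiple of $Q$, so $isw=\mathcal Lw'=0$. In both cases $f_k=0$. ∎

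**Proposition 2.** Let $z\in C([t_1,t_2];X)\cap L^2(t_1,t_2;X^1)$ satisfy $z(t)\perp\mathcal Z$ and $z_t=Az+f$, with $f\in L^2(t_1,t_2;X^{-1})$. Then
$$\|z(t_2)\|_X^2+\int_{t_1}^{t_2}\|z\|_{X^1}^2\lesssim\|z(t_1)\|_X^2+|\Lambda z(t_2)|^2+\int_{t_1}^{t_2}\|f\|_{X^{-1}}^2.\tag{3}$$

*Proof.* We have $A=A_0-2\partial_x(Q\,\cdot)$, so (2) gives
$$\frac d{dt}\|z\|_X^2+\mu\|z\|_{X^1}^2\le C\|z\|_X^2+C\|f\|_{X^{-1}}^2.\tag{4}$$
Formula (2) also gives $\|e^{A_0}\|_{X\to X}<1$ and $\|e^{tA_0}\|_{X^{-j}\to X}\lesssim t^{-j/2}$ for $j=1,2$. The equation
$$e^{tA}=e^{tA_0}-2\int_0^te^{(t-s)A_0}\partial_x(Qe^{sA})\,ds$$
therefore defines a strongly continuous semigroup on $X$, with $\|e^{tA}\|_{X^{-1}\to X}\lesssim t^{-1/2}$ for $t\le1$. This semigroup preserves $Y$.

Multiplication by $Q$ is compact from $X$ to $X^{-1}$. By dominated convergence, the integral above sends weakly null sequences to norm null sequences, so it is compact. Consequently $e^A|_Y$ has essential spectral radius less than one.

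If its spectral radius were at least one, it would have a finite-dimensional eigenspace with eigenvalue of modulus at least one. That space is invariant under the semigroup, so it would contain an eigenfunction excluded by Lemma 1. Thus $e^{tA}|_Y$ decays exponentially. In particular, for some $\theta>0$,
$$\|e^{tA}P_0f\|_X\lesssim t^{-1/2}e^{-\theta t}\|f\|_{X^{-1}}\qquad\text{if }f\perp\mathcal Z.$$

The forcing $f=z_t-Az$ is orthogonal to $\mathcal Z$. Integrate the equation for $P_0z$ forward from $t_1$, and the equation for $\Lambda z$ backward from $t_2$. Young's inequality bounds $\int\|z\|_X^2$ by the right side of (3). Now integrate (4). ∎

## 4. The profiles

**Lemma 3.** For small $p=(m,a)\in\mathbb R\times\mathbb R^2$ there are a localized function $\Phi(p)$, a speed $c(p)$ and a vector $F(p)\in\mathbb R^2$, all analytic in $p$, such that
$$-\Delta\Phi+c\Phi-\Phi^2=F\cdot\psi,\qquad M(\Phi)=M(Q)+m,\qquad\langle\Phi,\psi_j\rangle=a_j.\tag{5}$$
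The profile is $2\pi/k_*$-periodic in $y$, so $\Pi\Phi=0$. Also $c(0)=c_*$ and $\Phi(m,0)=Q_{c(m,0)}$, and rotating $a$ translates $\Phi$ in $y$. Finally, for some $\alpha,\gamma>0$,
$$F=g(m,|a|^2)a,\qquad g=-\alpha m+\gamma|a|^2+O(m^2+|a|^4).\tag{6}$$

*Proof.* Work with localized functions that are even in $x$ and $2\pi/k_*$-periodic in $y$. The linearization of (5) at $(\Phi,c,F)=(Q,c_*,0)$ is
$$(f,c',F')\mapsto(\mathbb Lf+c'Q-F'\cdot\psi,\ \langle f,Q\rangle,\ \langle f,\psi\rangle).$$
It is Fredholm of index zero, because $c_*-\Delta$ is invertible in the weighted Sobolev scale. For an element of its kernel, pairing with $\psi$ gives $F'=0$. Then $f-c'\partial_cQ\in\operatorname{span}\psi$, and the constraints give $f=0$ and $c'=0$.

So the analytic implicit function theorem applies. Uniqueness gives equivariance under translations and reflections in $y$, and hence $F=g(m,|a|^2)a$. At $p=0$ we have $\partial_{a_j}\Phi=\psi_j$, and $\partial_m\Phi$ is a positive multiple of $\partial_cQ$.

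Differentiate (5) in $a_1$ at $a=0$ and pair with $Q_c^{3/2}\cos k_*y$. This gives $g(m,0)=-\frac54(c-c_*)(1+O(m))$, so $\alpha>0$.

The set $g=0$ is the branch of modulated waves, and on it $m=(\gamma/\alpha)|a|^2+O(|a|^4)$. The positivity of this coefficient is known [Y1, Y3]; here is a direct check. Rescale to $c_*=4$, so that $k_*^2=5$ and $Q=6s^2$ with $s=\operatorname{sech}x$. Along the branch, $c=4+c_2\epsilon^2+O(\epsilon^4)$ and
$$\Phi=Q+\epsilon s^3\cos k_*y+\epsilon^2(c_2\partial_cQ+w_0+w_2\cos2k_*y)+O(\epsilon^3),$$
where $\mathcal Lw_0=(\mathcal L+20)w_2=\frac12s^6$. Thus $w_0=\frac1{16}s^4-\frac18s^2$.

Solvability at third order reads $c_2\int s^6(1-2\partial_cQ)\,dx=\int s^6(2w_0+w_2)\,dx$. Since $\mathcal L+20\ge15$, this yields
$$\frac43c_2=\frac8{63}-\int s^6w_2\,dx\ge\frac8{63}-\frac1{30}\cdot\frac{512}{693}>\frac1{10}.$$
The $y$-average of $\int(\Phi^2-Q^2)\,dx$ is $(18c_2-\frac23)\epsilon^2+O(\epsilon^3)$. Its leading coefficient is positive, so $\gamma>0$. ∎

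Define $W(m,a)=E(\Phi(m,a))-E(\Phi(m,0))$. By (5) and (6),
$$\nabla_aW=F,\qquad|\partial_mW|\lesssim|a|^2,\qquad\frac\gamma8|a|^4-Cm^2\le W\le C(|a|^4+m^2).\tag{7}$$
Also $|c-c_*|\lesssim|m|+|a|^2$ and $|S_{c_*}(\Phi)-S_{c_*}(Q)|\lesssim m^2+|a|^4$.

## 5. Weighted energy estimates

**Lemma 4.** There is $K_0$ with the following property. Let $0<\nu\le\sqrt\beta/4$ and
$$\varphi(t,x)=\tfrac12\big(1+\tanh\nu(x-x_0(t))\big).$$
Let $v$ be a sufficiently regular solution of $v_t+\partial_x(\Delta v+v^2)=f$, with $\|v\|_{L^2}\le1$ and $K_0\|v\|_{L^2}^{4/3}\le\beta$. If $\dot x_0\ge\beta$, then
$$\frac d{dt}\int\varphi v^2+\frac12\int\varphi_x(|\nabla v|^2+\beta v^2)\le2\int\varphi vf.\tag{8}$$
If $\dot x_0=\beta\le1$, then $J=\int\varphi(|\nabla v|^2+v^2-\frac23v^3)$ is comparable to $\int\varphi(|\nabla v|^2+v^2)$, and
$$\dot J\le2\int\varphi\big(\nabla v\cdot\nabla f+(v-v^2)f\big).\tag{9}$$

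*Proof.* The Gagliardo–Nirenberg inequality on the cylinder is
$$\|w\|_{L^4}^2\lesssim\|w\|_{L^2}^{3/2}\|\nabla w\|_{L^2}^{1/2}+\|w\|_{L^2}\|\nabla w\|_{L^2}.$$
For $\chi=\varphi$ or $\chi=\varphi_x$ we have $|\partial_x\sqrt\chi|\le\nu\sqrt\chi$. For large $K_0$, Young's inequality therefore gives
$$\int\chi|v|w^2\le\|v\|_{L^2}\|\sqrt\chi\,w\|_{L^4}^2\le\frac18\int\chi(|\nabla w|^2+\beta w^2).\tag{10}$$
Apart from the terms containing $f$, integration by parts gives
$$\frac d{dt}\int\varphi v^2=-\int\varphi_x\big(3v_x^2+v_y^2+\dot x_0v^2-\tfrac43v^3\big)+\int\varphi_{xxx}v^2$$
and
$$\begin{aligned}\frac d{dt}\int\varphi\big(|\nabla v|^2-\tfrac23v^3\big)={}&-\int\varphi_x\big((\Delta v+v^2)^2+2|\nabla v_x|^2-4vv_x^2\big)\\&-\dot x_0\int\varphi_x\big(|\nabla v|^2-\tfrac23v^3\big)+\int\varphi_{xxx}v_x^2.\end{aligned}$$
Now use $|\varphi_{xxx}|\le\beta\varphi_x/4$, and (10) with $w=v$ and $w=v_x$. ∎

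We apply the integrated inequalities to $H^1$ solutions of (1), and to such solutions minus a given smooth profile. To justify this, approximate the solution by smooth ones using (F1), keeping the profile and weight fixed. The resulting inequalities contain only first derivatives of $v$, so they pass to the limit.

**Lemma 5.** Let $h\in H^1$ and $b_0\in\mathbb R^d$. Let $u$ and $\tilde r$ solve (1) with data $Q+b_0\cdot e^++h$ and $h$. Then, for every $T$,
$$U:=u-\tilde r\in C([0,T];X)\cap L^2(0,T;X^1).$$
As an element of $C([0,T];X)$, $U$ depends continuously on $b_0$.

*Proof.* We have $U_t+\partial_x(\Delta U+VU)=0$ with $V=u+\tilde r$, and $U(0)$ is localized. First let $h\in H^\infty$. For $\chi=e^{4\mu x}/(1+e^{4\mu x}/n)$,
$$\frac d{dt}\int\chi U^2+\int\chi'(3U_x^2+U_y^2)=\int(\chi'''+\chi'V-\chi V_x)U^2.$$
Gronwall's inequality and $n\to\infty$ show that $w=e^{2\mu x}U\in L^\infty_tL^2\cap L^2_tH^1$. The energy identity for $w$ then gives
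$$\frac d{dt}\|w\|_{L^2}^2+4\mu\|\nabla w\|_{L^2}^2\le C\|w\|_{L^2}^2+C\|V\|_{L^4}\|w\|_{L^2}^{1/2}\|w\|_{H^1}^{3/2}.$$
So the bounds for $w$ depend only on $T$, $\|w(0)\|_{L^2}$ and the $H^1$ norms of the data. They extend to $h\in H^1$ by approximation. The continuity statements follow from (F1) and the inequality $\|f\|_X^2\le\|f\|_{L^2}\|e^{2\mu x}f\|_{L^2}$. ∎

## 6. The main estimate

Take $u,\tilde r$ as in Lemma 5 and put $\delta=\|h\|_{H^1}$. The conservation laws give $\|\tilde r(t)\|_{H^1}\lesssim\delta$. Let $\varepsilon>0$ be a small constant and assume $\delta+|b_0|\ll\varepsilon$. We decompose
$$\tau_{-\rho}u=\Phi(p)+v,\qquad v=r+z,\qquad r=\tau_{-\rho}\tilde r,\qquad z\perp\mathcal Z,\tag{11}$$
starting from $\rho(0)=0$, $p(0)=0$ and $z(0)=b_0\cdot e^+$.

The orthogonality conditions read $\langle U(t),\tau_\rho\zeta\rangle=\langle\Phi(p),\zeta\rangle$ for $\zeta\in\mathcal Z$. Their left sides are $C^1$ in $(t,\rho)$, by the equation for $U$. Up to constant nonzero factors, their Jacobian in $(\rho,p)$ is the pairing matrix of §3 plus $O(|p|+\|z\|_X)$.

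The implicit function theorem thus gives $C^1$ parameters, depending continuously on $b_0$, for as long as
$$|p|+\|z\|_X+\|z\|_{H^1}<\varepsilon.\tag{12}$$
Define
$$b=\Lambda z,\qquad D^2=|F(p)|^2+\|r\|_{\rm loc}^2+\|z\|_{X^1}^2,\qquad B(t)=\delta+|b_0|+|b(t)|.$$
Note that $\|v\|_{\rm loc}\lesssim D$.

**Proposition 6.** As long as (12) holds,
$$|m(t)|+|a(t)|^2+\|z(t)\|_X+\|v(t)\|_{H^1}+\Big(\int_0^tD^2\Big)^{1/2}\lesssim B(t).\tag{13}$$

*Proof.* **Step 1: modulation.** By (5),
$$z_t=Az+\mathcal R-2\partial_x(\Phi r)+\partial_xN,\tag{14}$$
where
$$\mathcal R=-\dot p\cdot\partial_p\Phi+(\dot\rho-c)\Phi_x+F\cdot\psi_x,\qquad N=\big(\dot\rho-c_*-2(\Phi-Q)-2r-z\big)z.$$
Pairing with $\zeta\in\mathcal Z$ gives $\langle\mathcal R,\zeta\rangle=\langle N-2\Phi r,\zeta_x\rangle$. Each $\zeta_x$ is localized, so $|\langle N,\zeta_x\rangle|\lesssim(\varepsilon+|\dot\rho-c|)\|z\|_X$. Inverting the pairing matrix yields
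$$|\dot p|+|\dot\rho-c|\lesssim|F|+\|r\|_{\rm loc}+\varepsilon\|z\|_X.\tag{15}$$
The equations with $\zeta=\partial_x^{-1}\psi_j$ give, more precisely,
$$\kappa\dot a=-F+O(\|r\|_{\rm loc}+\varepsilon D).\tag{16}$$

By (15), $\frac34c_*\le\dot\rho\le2c_*$. Apply (8) to $\tilde r$ with $x_0=\rho$, $\nu=\mu$ and $\beta=c_*/2$. This gives
$$\int_0^t\|r\|_{\rm loc}^2\lesssim\delta^2.\tag{17}$$
The embedding $H^1\subset L^4$ gives $\|N\|_X\lesssim\varepsilon\|z\|_{X^1}$. Hence
$$\|z_t-Az\|_{X^{-1}}\lesssim|F|+\|r\|_{\rm loc}+\varepsilon D.\tag{18}$$

**Step 2: a corrected mass.** The function $\tilde v=\tau_\rho v$ solves
$$\tilde v_t+\partial_x(\Delta\tilde v+\tilde v^2)=\tau_\rho\big(\mathcal R-2\partial_x(\Phi v)\big).\tag{19}$$
Therefore $\frac d{dt}M(v)=\langle v,\mathcal R\rangle-\int\Phi_xv^2=O(D^2)$. Set
$$\tilde m=M(u)-M(Q)-M(v)=m+\langle\Phi,v\rangle.$$
Then
$$|\dot{\tilde m}|\lesssim D^2,\qquad|\tilde m-m|\lesssim\min(\|v\|_{\rm loc},\|v\|_{L^2}).\tag{20}$$

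**Step 3: dissipation.** Put $\mathcal W(t)=W(\tilde m,a)$. By (6) and (20), $F(\tilde m,a)=F+O(\varepsilon D)$. So (7), (16) and (20) give
$$\dot{\mathcal W}=F\cdot\dot a+O(\varepsilon D^2)\le-\frac{|F|^2}{2\kappa}+C\|r\|_{\rm loc}^2+C\varepsilon D^2.\tag{21}$$
Insert (18) into (3), and add a large fixed multiple $K_1$ of the integral of (21). For small $\varepsilon$ we obtain
$$\begin{aligned}&K_1\mathcal W(t_2)+\|z(t_2)\|_X^2+\frac12\int_{t_1}^{t_2}D^2\\&\qquad\le K_1\mathcal W(t_1)+C\Big(\|z(t_1)\|_X^2+|b(t_2)|^2+\int_{t_1}^{t_2}\|r\|_{\rm loc}^2\Big).\end{aligned}\tag{22}$$
Take $t_1=0$, where $\mathcal W=0$. Using (7), (17) and Step 2, we find
$$|a|^4+\|z\|_X^2+\|v\|_{L^2}^2+\int_0^tD^2\lesssim B^2+\tilde m^2.$$
By its definition, $|\tilde m|\lesssim B+\varepsilon\|v\|_{L^2}$. After absorption the left side is $O(B^2)$. Then (20) gives $|m|\lesssim B$.

**Step 4: the energy norm.** By (5),
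$$S_c(u)-S_c(\Phi)=S_c(v)+F\cdot\langle\psi,v\rangle-\int\Phi v^2.\tag{23}$$
The left side equals
$$[S_{c_*}(u)-S_{c_*}(Q)]-[S_{c_*}(\Phi)-S_{c_*}(Q)]+(c-c_*)(M(u)-M(\Phi)).$$
Each term is $O(B^2)$; for the first, use conservation and $S_{c_*}'(Q)=0$. The last two terms of (23) are also $O(B^2)$. Since $v$ is small, $S_c(v)\gtrsim\|v\|_{H^1}^2$. This proves (13). ∎

**Proposition 7.** There are $K\ge1$ and $\varepsilon_0>0$ such that the following holds for all small $\delta>0$ and $|b_0|\le K\delta$. Either $\|\Pi u(t)\|_{L^2}>\varepsilon_0$ at some positive time, or (11) holds for all $t\ge0$ and
$$\sup_{t\ge0}\big(|m|+|a|^2+\|z\|_X+\|v\|_{H^1}+\|\Pi u\|_{H^1}\big)+\|D\|_{L^2(0,\infty)}\lesssim\delta.\tag{24}$$
For each such $h$, the second alternative holds for at least one $b_0$.

*Proof.* If $d=0$, then (13) improves (12) and gives (24). Let $d>0$.

Since $\Lambda\mathcal R=0$, (14) and (13) give
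$$\dot b_j=\lambda_jb_j+O(\delta+\varepsilon\|z\|_X)=\lambda_jb_j+O(\delta+\varepsilon B).$$
Fix $\varepsilon$ small and $K$ large. Then
$$\frac d{dt}|b|\ge\frac{\lambda_*}2|b|\qquad\text{whenever }|b|\ge K\delta.\tag{25}$$
By (13), there is $\varepsilon_1>0$ such that $B\le3\varepsilon_1$ improves (12) by a factor of two. Take $K\delta<\varepsilon_1$. The decomposition then persists while $|b|\le\varepsilon_1$.

If $|b|$ never reaches $K\delta$, we get (24), using $\Pi u=\tau_\rho\Pi v$. Otherwise (25) forces $|b|$ to reach $\varepsilon_1$. At that time
$$\varepsilon_1=|\Lambda(\tau_{-\rho}\Pi u-r)|\le C_1(\|\Pi u\|_{L^2}+\delta).$$
This gives the first alternative with $\varepsilon_0=\varepsilon_1/(2C_1)$, provided $\delta<\varepsilon_0$.

For the last assertion we use a topological argument, as in [CMM]. Suppose that $|b|$ reaches $K\delta$ for every $b_0$ in the closed ball of radius $K\delta$. By (25), the first hitting time is continuous in $b_0$, and it vanishes on the boundary sphere. The hitting point is then a retraction of the ball onto its boundary, contradicting Brouwer's theorem. ∎

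## 7. Proof of (a)–(d)

Let $u_0\in\mathcal M$ and $\delta>0$; the case $\delta=0$ is trivial. Translate so that $\|u_0-Q\|_{H^1}=\delta$, and take $h=u_0-Q$ and $b_0=0$. Then (24) holds, which proves the upper bounds in (c). Put
$$I(t)=\int_t^\infty D^2.$$

### Convergence

Choose $\beta=C_2\delta^{4/3}$, with $C_2$ large enough for Lemma 4 to apply to $\tilde v$ and $\tilde r$. Let $\nu=\sqrt\beta/4\le\mu$. Given $T$, use (9) for equation (19) with $x_0(t)=\beta(T+t)$.

In the moving frame, the only term with second derivatives of $v$ is
$$-4\int\varphi\Phi\nabla v\cdot\nabla v_x=2\int(\varphi\Phi)_x|\nabla v|^2.$$
The functions $\Phi$ and $\mathcal R$ are localized, and $\mathcal R$ has size $O(D)$. Moreover $\varphi(t,x+\rho)\le\varphi(t,\rho)e^{2\mu|x|}$. Hence
$$\dot J\lesssim\varphi(t,\rho)\big(D\|v\|_{\rm loc}+\|v\|_{\rm loc}^2\big)\lesssim\varphi(t,\rho)D^2.$$
For $t\le\beta T/(4c_*)$ we have $\rho(t)\le\beta T/2$, so $\varphi(t,\rho)\le e^{-\nu\beta T}$. Integration over $[0,T]$ yields
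$$\|\tilde v(T)\|_{H^1(x>2\beta T)}^2\lesssim e^{-\nu\beta T}+\|h\|_{H^1(x>\beta T/2)}^2+I\Big(\frac{\beta T}{4c_*}\Big).\tag{26}$$
The right side tends to zero. Since $\rho(T)\ge\frac34c_*T$, it follows that $\|v\|_{\rm loc}\to0$. The same argument without forcing gives $\|r\|_{\rm loc}\to0$.

The function $\|z\|_X^2$ is integrable, and its derivative is at most $CD^2$ by (4) and (18). So $\|z\|_X\to0$. The function $F(p(t))$ is square integrable and Lipschitz, so it tends to zero. By (15), $\dot p\to0$ and $\dot\rho-c\to0$.

By (20), $\tilde m$ and $m$ have a common limit $m_+$, and
$$M(u_0)-M(Q)-m_+=\lim M(v)\in[0,C\delta^2].\tag{27}$$
Thus $g(m_+,|a|^2)|a|\to0$. Since $g$ is strictly increasing in its second argument, $s\mapsto g(m_+,s^2)s$ has at most two small nonnegative zeros. By continuity, $|a(t)|$ converges to one of them, say $a_+$.

Set $\phi=\Phi(m_+,(a_+,0))$ and $c_+=c(m_+,(a_+,0))$. By (5), $\phi$ is a solitary wave. If $a_+=0$, it is a line soliton and we take $\eta=0$. Otherwise write $a=|a|(\cos k_*\eta,\sin k_*\eta)$ for large $t$, so that $|\dot\eta|\lesssim|\dot a|/a_+\to0$. Now (26) proves (a). Using the half-space $x>3\beta t$ accounts for the initial translation.

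### Rates

In this subsection constants may depend on $u_0$, and $\theta$ may decrease from line to line.

Apply (8) to $\tilde r$ with $\nu=\mu$ and $\beta=c_*/2$. Use the center $x_0(s)=\rho(t)-\frac{c_*}2(t-s)$ for $s\le t$, and $x_0(s)=\rho(s)$ for $s\ge t$. Since $x_0(0)\ge c_*t/4$,
$$\int_t^\infty\|r\|_{\rm loc}^2\lesssim\omega(t)^2.$$

Let $\mathcal G(t)=|W(m_+,a(t))-\mathcal W(\infty)|$. By (7) and (20),
$$|\mathcal W(t)-W(m_+,a(t))|\le C\varepsilon^2I(t),$$
with $C$ independent of $u_0$. Letting $t_2\to\infty$ in (22) and absorbing this term gives
$$I\lesssim\mathcal G+\|z\|_X^2+\omega^2.\tag{28}$$
Since $|\dot{\mathcal W}|\lesssim D^2$, we also have $\mathcal G\lesssim I$. By (20),
$$|m-m_+|\lesssim\|v\|_{\rm loc}+I,\qquad|F(m_+,a)|\lesssim D+I.$$

If $m_+\ne0$, then $a_+$ is a nondegenerate critical point of $s\mapsto W(m_+,(s,0))$, by (6). So for large $t$,
$$\mathcal G\asymp(|a|-a_+)^2\asymp|F(m_+,a)|^2.$$
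At a noncritical speed all three quantities vanish. In the degenerate case $m_+=a_+=0$, we have instead
$$\mathcal G\asymp|a|^4\asymp|F(0,a)|^{4/3}.$$
Consequently, for almost every large $t$, (28) gives
$$I\le C_3(D^q+\omega^2),$$
with $q=2$ in the nondegenerate case and $q=4/3$ in the degenerate case.

Both $I$ and $\omega$ are nonincreasing. So either $I(t)\le2C_3\omega(t/2)^2$, or $-\dot I=D^2\ge(I/2C_3)^{2/q}$ almost everywhere on $[t/2,t]$. Integrating, we get $I\lesssim\omega^2$ when $q=2$, and $I\lesssim t^{-2}+\omega^2$ when $q=4/3$. Together with $\mathcal G\lesssim I$ and (26), this gives the rates in (b).

Finally, suppose the limit is nondegenerate and $\omega=O(t^{-s})$ with $s>\frac12$. Then $I$ is integrable. So is $D$, by Cauchy–Schwarz on dyadic intervals. Since $|\dot\rho-c_+|+|\dot\eta|\lesssim D+I$, both phases converge.

### Selection and sharpness

If $c_0\le c_*$, then $m_+\le0$ by (27). So $g(m_+,s^2)>0$ for small $s>0$, and $a_+=0$.

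Letting $t\to\infty$ in (23) gives $S_{c_+}(u_0)\ge S_{c_+}(\phi)$. Also
$$\frac d{dc}S_{c_+}(Q_c)=(c_+-c)\frac d{dc}M(Q_c),$$
so $c\mapsto S_{c_+}(Q_c)$ is maximal at $c_+$. If $\phi$ is a line soliton, it follows that $S_{c_+}(u_0)\ge S_{c_+}(Q_{c_0})$, that is, $E(u_0)\ge E(Q_{c_0})$. This proves both criteria in (d).

The open condition $c_0<c_*$ holds for $u_0=Q_c$ with $c<c_*$. For the other open condition, take $u_0=\Phi(s,(s,0))$ with $s>0$ small. The solution stays $2\pi/k_*$-periodic, so $\Pi u=0$ and $u_0\in\mathcal M$. Moreover $0<\delta\lesssim s$ and
$$E(u_0)-E(Q_{c_0})=W(s,(s,0))=-\tfrac\alpha2s^3+O(s^4)<0.$$
This completes (d).

For these data $a_+>0$ and $m_+=s+O(s^2)$, so $a_+^2=(\alpha/\gamma)s+O(s^2)$. Since $\psi$ is orthogonal to every translate of $Q$,
$$\operatorname{dist}(u(t))\ge|\langle\tau_{-\rho}u,\psi\rangle|\longrightarrow a_+\gtrsim\delta^{1/2}.$$
This completes (c).

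## 8. Proof of (e)

If $d=0$, then $\mathcal M=\mathcal N_{\delta_0}$. Assume $d>0$ and fix $\ell\ge1$.

**Step 1: linear growth on $\mathcal H$.** Let $\Psi_t(u_0)=\tau_{-c_*t}u(t)$. Then $D\Psi_t(Q)$ is the flow $e^{tA}$ of $w_t=Aw$ on $H^1$. Differentiating the conservation laws shows that this flow conserves $\langle\mathbb Lw,w\rangle$ and $\langle w,Q\rangle$. It multiplies $\langle w,\mathbb Le_j^\mp\rangle$ by $e^{\pm\lambda_jt}$, and it commutes with $P_+$.

Let $w(0)\in\mathcal H$, and let $w^\perp$ be the component of $w$ orthogonal to $\ker\mathbb L$. The coercivity in (F3) gives $\|w^\perp(t)\|_{H^1}\lesssim\|w(0)\|_{H^1}$ for $t\ge0$. For $\zeta\in\ker\mathbb L$ we have $\frac d{dt}\langle w,\zeta\rangle=-\langle w^\perp,\mathbb L\zeta_x\rangle$. Hence $\|e^{tA}\|_{\mathcal H\to\mathcal H}\lesssim1+t$.

Use the equivalent norm $|w|=\max(\|P_0w\|_{H^1},|\Lambda w|)$. We can choose $T$ and $\sigma\ge4$ such that
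$$|P_0\tau_qe^{TA}w|\le\tfrac\sigma2|w|\quad(w\in\mathcal H,\ q\in\mathbb R),\qquad e^{\lambda_*T}\ge2\sigma^{\ell+1}.$$

**Step 2: differences of solutions.** Let $u,u'$ have data in $\mathcal M$ within distance $\delta$ of $Q$. Let $\rho$ be the modulation parameter of $u$. By (15) and (24),
$$v_j:=\tau_{-\rho(jT)}u(jT)-Q=O(\delta^{1/2}),\qquad q_j:=\rho((j+1)T)-\rho(jT)-c_*T=O(T\delta).$$
The differences $w_j=\tau_{-\rho(jT)}(u'-u)(jT)$ satisfy $w_{j+1}=f_j(w_j)$, where
$$f_j(w)=\tau_{-q_j}\big[\Psi_T(Q+v_j+w)-\Psi_T(Q+v_j)\big].$$
Write $f_j=\Gamma_jP_0+\Gamma_+P_++R_j$, with $\Gamma_j=P_0\tau_{-q_j}e^{TA}|_{\mathcal H}$ and $\Gamma_+=e^{TA}|_{\operatorname{ran}P_+}$.

The operators $P_+(\tau_q-1)$ and $(\tau_q-1)P_+$ have norm $O(|q|)$. So by (F1) there is $r_0>0$ such that, for all sufficiently small $\delta$, each $R_j$ is $1$-Lipschitz on $|w|\le r_0$. On this ball its derivatives up to order $\ell+1$ are bounded uniformly in $j$ and $u$. Also $R_j(0)=0$.

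For $w,\bar w$ in this ball, put $e=w-\bar w$ and $e'=f_j(w)-f_j(\bar w)$. Then $|P_0e'|\le\sigma|e|$, and
$$|P_+e|\ge|P_0e|\quad\Longrightarrow\quad|P_+e'|\ge\sigma^{\ell+1}|e|\ge|P_0e'|.\tag{29}$$

Since $\Lambda=\Lambda\Pi$, (24) gives $|P_+w_j|\le C\delta\le r_0$ for every $j$, however far the two solitons drift apart. Suppose $|P_+w_j|>|P_0w_j|$ for some $j$. By induction using (29), all later terms stay in the cone and in the ball, yet grow geometrically. This is impossible. Thus
$$|P_+w_j|\le|P_0w_j|\qquad\text{for all }j.\tag{30}$$
The case $j=0$ and Proposition 7 show that, near $Q$,
$$\mathcal M=\{Q+h+G(h)\cdot e^+:\ h\in\mathcal H\text{ small}\},$$
where $G$ is Lipschitz and $G(0)=0$.

**Step 3: smooth approximation of $G$.** Let $u$ correspond to $h$, and fix $n\ge1$. For $\xi\in\mathcal H$ with $|\xi|<\frac12r_0\sigma^{-n}$, we solve
$$\bar w_{j+1}=f_j(\bar w_j),\qquad P_0\bar w_0=\xi,\qquad P_+\bar w_n=0.$$
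Equivalently, for $0\le j\le n$,
$$\bar w_j=\Gamma_{j-1}\cdots\Gamma_0\xi+\sum_{i<j}\Gamma_{j-1}\cdots\Gamma_{i+1}P_0R_i(\bar w_i)-\sum_{i=j}^{n-1}\Gamma_+^{\,j-i-1}P_+R_i(\bar w_i).\tag{31}$$
For $\sigma\le s\le\sigma^{\ell+1}$, give sequences the norm $\max_js^{-j}|w_j|$. Summing geometric series shows that the linear operator acting on $(R_i)$ in (31) has norm at most $2/s\le\frac12$.

With $s=\sigma$, the contraction principle gives a solution that is smooth in $\xi$ and satisfies $|\bar w_j|\le2\sigma^j|\xi|$.

Differentiate (31) $l$ times, where $1\le l\le\ell+1$, and use $s=\sigma^l$. The term linear in $D^l\bar w$ is absorbed. By induction on $l$, the remaining terms of $D^l[R_i(\bar w_i)]$ are $O(\sigma^{li})$. Therefore $\|D^l\bar w_j\|\le C_\ell\sigma^{lj}$. In particular, $G_n(\xi):=\Lambda\bar w_0$ has derivatives up to order $\ell+1$ bounded uniformly in $h$ and $n$.

Let $u'$ correspond to $h+\xi$. By (30), $|w_j|\le\sigma^j|\xi|$ for $j\le n$. Since $P_0(w_0-\bar w_0)=0$, iterating (29) gives
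$$|G(h+\xi)-G(h)-G_n(\xi)|\le\sigma^{-(\ell+1)n}|w_n-\bar w_n|\le2r_0\sigma^{-(\ell+1)n}.$$
Now apply Taylor's formula to $G_n$. On every small ball $B(h,s)$, we find that $G$ differs by at most $C_\ell s^{\ell+1}$ from a continuous polynomial $P_{h,s}$ of degree at most $\ell$.

**Step 4: conclusion.** We use Campanato's argument. If a polynomial of degree at most $\ell$ is bounded by $\epsilon$ on a ball of radius $s$, then its $l$-th derivative at the center is at most $C_\ell\epsilon s^{-l}$. This follows by restriction to lines and polarization.

Apply this bound to $P_{h,s}-P_{h,s/2}$ and sum over dyadic $s$. The polynomials converge to a polynomial $P_h$, with coefficients bounded uniformly in $h$, such that
$$|G(h')-P_h(h')|\le C_\ell|h'-h|^{\ell+1}.$$
Comparing $P_h$ and $P_{h'}$ on $B(h',|h'-h|)$ gives
$$\|D^lP_{h'}(h')-D^lP_h(h')\|\le C_\ell|h'-h|^{\ell+1-l}\qquad(0\le l\le\ell).$$
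For $l<\ell$, the map $h\mapsto D^lP_h(h)$ is therefore differentiable with derivative $D^{l+1}P_h(h)$. For $l=\ell$ it is Lipschitz. Hence $G\in C^\ell$ near $0$.

For $h=0$ we have $v_j=0$, $q_j=0$ and $DR_j(0)=0$. So $DG_n(0)=0$ for all $n$, and $DG(0)=0$. Translation invariance of $\mathcal M$ gives (e) along the whole orbit. Decreasing $\delta_0$ to $\delta_1$ completes the proof of the Theorem. ∎
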